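# Monotonicity of the K–energy and canonical metrics on projective bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a finite cover of a flag manifold, with $c_1(Y)$ pulled back from the flag manifold. We prove that the K–energy of $Y$, regarded as a function of the volume form, does not increase when a pulled–back Kähler class moves away from $c_1(Y)$ along a ray. Hence constant scalar curvature Kähler metrics, once known in one class, exist in all Kähler classes on the segment joining it to $c_1(Y)$. As an application, over every projective Kähler–Einstein manifold of dimension at least two without holomorphic vector fields we find projective bundles whose adiabatic family of such metrics extends to the opposite boundary of the Kähler cone. In every odd dimension at least five this gives rational manifolds without holomorphic vector fields that have a constant scalar curvature metric in every Kähler class. We also bound the K–energy of pulled–back flag bundles from below by that of the base.

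## 1. Introduction and statement of results

Calabi's problem asks which Kähler classes of a compact manifold contain a cscK (constant scalar curvature Kähler) metric. By Chen–Cheng [CC21] and Berman–Darvas–Lu [BDL20], existence is equivalent to coercivity of the K–energy modulo automorphisms. For polarized manifolds it is also equivalent to uniform versions of K–stability [BJ25, DZ25, Tru26]; see [TZ26] for the status of the non–uniform version. These conditions remain very hard to check on a manifold without symmetries, except near the first Chern class or when the canonical class is positive enough.

Much of what is known on explicit manifolds is therefore asymptotic.

- For blow–ups, both the existence theorem of Arezzo–Pacard [AP06] and the obstruction that Della Vedova derives from the CM–line [DV08] concern small exceptional divisors.
- For projective bundles, the existence theorem of Hong [Hon99] (see also [DS21]) and the obstruction of Ross–Thomas [RT06] concern small fibers.
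- The cscK metrics found by Sjöström Dyrefelt on Lefschetz blow–ups [SD26] also lie in adiabatic classes.

Classes far from these limits have mainly been studied for bundles over curves and for sums of projectively flat bundles, where the equation has many symmetries [ACGT08, JY26]. Even there, canonical metrics can cease to exist as the fibers grow.

Here we show that, on a large class of manifolds, an asymptotic existence theorem implies a global one. The tool is an exact inequality between the K–energies of different classes. To compare them we use Yau's theorem [Yau78], which identifies the metrics in any Kähler class of $Y$ with the set $\mathcal V(Y)$ of smooth positive volume forms of mass one.

By a *flag manifold* we mean a quotient of a complex semisimple group by a parabolic subgroup.

**Theorem 1.1.** *Let $q:Y\to F$ be a finite surjective morphism from a projective manifold to a flag manifold, and suppose $c_1(Y)=q^*\gamma$ with $\gamma\in H^2(F,\mathbb R)$. For a Kähler class $a$ on $F$, let $M_a:\mathcal V(Y)\to\mathbb R$ be the K–energy of $q^*a$, normalized as in (3.2). If $\eta\in H^2(F,\mathbb R)$, $0\le s\le t$, and both $\gamma+s\eta$ and $\gamma+t\eta$ are Kähler, then*
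$$M_{\gamma+s\eta}(\mu)\ \ge\ M_{\gamma+t\eta}(\mu)\qquad\text{for all }\mu\in\mathcal V(Y).$$

The class $\gamma$ may have any sign. The map $q$ need not be Galois, and no assumption is made on its branch locus.

**Corollary 1.2.** *In the same situation, if $q^*(\gamma+t\eta)$ contains a cscK metric, then so does $q^*(\gamma+s\eta)$. In particular, if $Y$ is Fano and has no Kähler–Einstein metric, then no class pulled back from $F$ contains a cscK metric.*

To apply this we need a metric at the far end of the ray. Write $\mathbb P(E)$ for the bundle of lines in $E$, and put $h=c_1(\mathcal O_{\mathbb P(E)}(1))$. Pull–backs along bundle projections are omitted from the notation.

**Theorem 1.3** (Hong [Hon99], with Uhlenbeck–Yau [UY86]). *Let $X$ be a compact Kähler manifold with no non–zero holomorphic vector field and with a cscK metric in the class $H$. If $E$ is slope–stable with respect to $H$, then the class $h+kH$ on $\mathbb P(E)$ contains a cscK metric for all integers $k\gg0$.*

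Our main application removes the condition $k\gg 0$ for the following bundles.

**Theorem 1.4.** *Let $p:X\to \mathrm{Gr}(r,N)$, with $2\le r<N$, be a finite surjective morphism from a projective manifold. Let $E$ be the pull–back of the tautological subbundle and put $H=-c_1(E)$. Assume that $c_1(X)=\lambda H$, that $X$ is Kähler–Einstein, and that $X$ has no non–zero holomorphic vector field. Then the class $h+bH$ on $\mathbb P(E)$ contains a cscK metric for every real number $b$ with*
$$b>0\qquad\text{and}\qquad b\ge\frac{\lambda-1}{r}.$$
*In particular:*

1. *if $\lambda\le1$, every Kähler class in the span of $h$ and $H$ contains a cscK metric; when $h^{1,1}(X)=1$ these are all the Kähler classes of $\mathbb P(E)$;*
2. *if $\lambda>1$, then $\mathbb P(E)$ is a Kähler–Einstein Fano manifold.*

Such maps are plentiful, because $\mathrm{Gr}(n,n+1)=\mathbb P^n$. Let $X$ be a projective Kähler–Einstein manifold of dimension $n\ge2$, and let $L$ be ample with $c_1(X)$ a multiple of $c_1(L)$. Any $n+1$ sections of $L^k$ without common zeros define a finite map $p:X\to\mathbb P^n$, and $\lambda\le1$ when $k$ is large. The bundles so obtained are stable, and they are neither projectively flat nor homogeneous. We know of no earlier result covering the whole Kähler cone for bundles of this kind.

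**Example 1.5** (Rational manifolds with cscK metrics in all classes). Let $X\subset\mathbb P^{n+2}$, $n\ge3$, be a smooth intersection of two quadrics. It is rational, has $h^{1,1}=1$ and finite automorphism group, and is Kähler–Einstein by [AGP06]. Take forms $p_0,\dots,p_n$ of degree $k\ge n-1$ with no common zero on $X$. Then $\lambda=(n-1)/k\le1$, so
$$\mathbb P(E)=\Big\{(x,u)\in X\times\mathbb P^n\ :\ \sum_i p_i(x)u_i=0\Big\}$$
has a cscK metric in every Kähler class. It is rational of dimension $2n-1$. It has no holomorphic vector field, since $X$ has none and $E$ is simple by Lemma 5.1. By contrast, the only rational surfaces with a cscK metric in every Kähler class are $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$ [MG21].

**Example 1.6** (Projectivized tangent bundles). Let $X$ be a smooth ample divisor in an abelian variety of dimension at least three. Its Gauss map is finite, with $E=T_X$ and $H=c_1(K_X)$. Hence $\mathbb P(T_X)$ has a cscK metric in $h+b\,c_1(K_X)$ for every $b>0$.

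Our last result allows arbitrary flag bundles, and bases that are only semistable or have vector fields. It does not use Theorem 1.3.

**Theorem 1.7.** *Let $F\to B$ be an equivariant projection between flag manifolds of a simple group, with $\mathrm{Pic}(B)=\mathbb Z\,\mathcal O_B(1)$ and $\mathcal O_B(1)$ ample. Let $p:X\to B$ be a finite surjective morphism from a projective manifold, put $H=p^*c_1(\mathcal O_B(1))$, and assume $c_1(X)=\lambda H$. Let $\pi:Y=X\times_BF\to X$ be the projection, and let $a$ be a Kähler class on $F$. Suppose that $\lambda\le1$, or that $a$ pulls back to $c_1(Y)$. Then, with the normalizations of Section 4,*
$$M_a(\mu)\ \ge\ M^X_H(\pi_*\mu)\qquad\text{for all }\mu\in\mathcal V(Y),$$
*where $M^X_H$ is the K–energy of $(X,H)$.*

So if $M^X_H$ is bounded below, then so is $M_a$. For rational $a$ this implies that $Y$ is K–semistable in the corresponding polarization [BHJ19].

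**Example 1.8** (Divisors of bidegree $(k,1)$). Let $Y=\{\sum p_i(x)u_i=0\}\subset\mathbb P^n\times\mathbb P^n$ be smooth, with $\deg p_i=k\geq 1$ and $n\ge2$. The $p_i$ have no common zero $x$, since a solution $u\neq 0$ of $\sum u_i\,dp_i(x)=0$ would give a singular point. So Theorem 1.7 applies with $X=\mathbb P^n$ and $\lambda=(n+1)/k$.

For $k\le n$, every such $Y$ is a K–semistable Fano manifold. For $k\ge n+1$, it is K–semistable for every polarization. Semistability cannot be replaced by existence here: for $n=k=2$ there are strictly semistable smooth members [A+23, family 2.24].

The method has definite limits. It needs $c_1(Y)$ to be pulled back from a flag manifold, so it does not treat general blow–ups or general stable bundles. For flag bundles other than those of Theorem 1.4 we prove only the lower bound, not existence.

Several ingredients are due to others. The K–energy was studied as a function of measures by Berman [Berm13]. Its expression as entropy plus a derivative with respect to the class comes from Dervan–Legendre [DL23] and Boucksom–Jonsson [BJ23]. Section 4 rests on Berndtsson's positivity theorem [Bern09, Bern15]. For other results on cscK metrics on ramified covers, see [ADS23]. The new points are that the energy of a measure is *concave in the class* on finite covers of flag manifolds, and that concavity forces the monotonicity of Theorem 1.1.

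## 2. The K–energy as a function of the volume form

We recall standard facts; a general reference is [Dar19]. Let $Y$ be a compact Kähler manifold of dimension $m$. Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so that $\mathrm{Ric}(\mu)=-dd^c\log\mu$ represents $c_1(Y)$.

Let $\theta$ be a smooth closed real $(1,1)$–form whose class is Kähler. We do not require $\theta$ itself to be positive. Put $V=\int_Y\theta^m$ and $\theta_\varphi=\theta+dd^c\varphi$, and let $\mathcal H(\theta)$ be the set of smooth $\varphi$ with $\theta_\varphi>0$. For continuous $\theta$–psh functions define
$$\mathrm{MA}_\theta(\varphi)=\frac{\theta_\varphi^m}{V},\qquad E_\theta(\varphi)=\frac1{(m+1)V}\sum_{j=0}^m\int_Y\varphi\,\theta_\varphi^j\wedge\theta^{m-j}.$$
They satisfy
$$\int_Y(\varphi-\psi)\,\mathrm{MA}_\theta(\varphi)\ \le\ E_\theta(\varphi)-E_\theta(\psi)\ \le\ \int_Y(\varphi-\psi)\,\mathrm{MA}_\theta(\psi).\tag{2.1}$$

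A continuous path $(\varphi_t)_{0\le t\le1}$ is a *subgeodesic* if $(y,\tau)\mapsto\varphi_{\mathrm{Re}\,\tau}(y)$ is $\theta$–psh. The function $E_\theta$ is convex along subgeodesics. By Chen [Che00], any $\varphi_0,\varphi_1\in\mathcal H(\theta)$ are joined by a *geodesic*. This is a subgeodesic of class $C^1$ on $Y\times[0,1]$ along which $E_\theta$ is affine, and it satisfies
$$|\dot\varphi_0|\le\sup_Y|\varphi_1-\varphi_0|.\tag{2.2}$$
Along any $C^1$ subgeodesic we have
$$\frac d{dt}\Big|_{t=0^+}E_\theta(\varphi_t)=\int_Y\dot\varphi_0\,\mathrm{MA}_\theta(\varphi_0).\tag{2.3}$$
Indeed, $(\varphi_t-\varphi_0)/t\to\dot\varphi_0$ uniformly and $\mathrm{MA}_\theta(\varphi_t)\to\mathrm{MA}_\theta(\varphi_0)$ weakly, so (2.3) follows from (2.1).

The *energy* of $\mu\in\mathcal V(Y)$ is
$$\mathcal E_\theta(\mu)=\sup_\varphi\Big(E_\theta(\varphi)-\int_Y\varphi\,\mu\Big),$$
where $\varphi$ runs over the continuous $\theta$–psh functions. By (2.1), the supremum is attained at the solution $\varphi\in\mathcal H(\theta)$ of $\mathrm{MA}_\theta(\varphi)=\mu$. Clearly $\mathcal E_{s\theta}=s\,\mathcal E_\theta$ for $s>0$.

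Let $\rho$ be another smooth closed real $(1,1)$–form. By the implicit function theorem, the normalized solution for $\theta+s\rho$ depends smoothly on $s$. Since it is a critical point of the expression being maximized, its variation does not contribute to the derivative at $s=0$. Therefore
$$\nabla_\rho\mathcal E_\theta(\mu):=\frac d{ds}\Big|_{s=0}\mathcal E_{\theta+s\rho}(\mu)=\frac1V\sum_{j=0}^{m-1}\int_Y\varphi\,\rho\wedge\theta_\varphi^j\wedge\theta^{m-1-j}-\frac{m\int_Y\rho\wedge\theta^{m-1}}{V}\,E_\theta(\varphi).$$

Fix $\mu_0\in\mathcal V(Y)$ and put $\mathrm{Ent}(\mu|\mu_0)=\int_Y\log(\mu/\mu_0)\,\mu\ge0$. In view of the last display, the Chen–Tian formula for the K–energy reads
$$M_\theta(\mu)=\mathrm{Ent}(\mu|\mu_0)-\nabla_{\mathrm{Ric}(\mu_0)}\mathcal E_\theta(\mu).\tag{2.4}$$
As a function of $\varphi$, the right side has first variation $-\int_Y\dot\varphi\,(S(\theta_\varphi)-\bar S)\,\mathrm{MA}_\theta(\varphi)$. So it is the K–energy up to an additive constant, whether or not $\theta$ is positive.

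We need an existence criterion whose right side does not depend on the class. Let $\Gamma=\mathrm{Aut}^0(Y)$.

**Proposition 2.1.** *The class $[\theta]$ contains a cscK metric if and only if there are $\varepsilon,C>0$ such that*
$$M_\theta(\mu)\ge\varepsilon\inf_{g\in \Gamma}\mathrm{Ent}(g^*\mu|\mu_0)-C\qquad\text{for all }\mu\in\mathcal V(Y).\tag{2.5}$$

*Proof.* Let $J(\mu)$ be Aubin's functional of the metric in $[\theta]$ with normalized volume form $\mu$, relative to a fixed Kähler form in $[\theta]$. By [CC21] and [BDL20], a cscK metric exists if and only if $M_\theta$ is $\Gamma$–invariant and
$$M_\theta(\mu)\ge\delta\inf_{g\in \Gamma}J(g^*\mu)-C\tag{2.6}$$
for some $\delta,C>0$. We also use two standard estimates, the second of which comes from the positivity of Tian's $\alpha$–invariant [Tia87]:
$$|M_\theta-\mathrm{Ent}(\cdot|\mu_0)|\le C(1+J),\qquad\mathrm{Ent}(\cdot|\mu_0)\ge cJ-C\quad(c>0).$$

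Suppose a cscK metric exists. Invariance and the first estimate give
$$\mathrm{Ent}(g^*\mu|\mu_0)\le M_\theta(\mu)+C\big(1+J(g^*\mu)\big).$$
Taking the infimum over $g$ and using (2.6) yields (2.5).

Conversely, (2.5) makes $M_\theta$ bounded below. Hence the Futaki invariant vanishes and $M_\theta$ is $\Gamma$–invariant. The second estimate then turns (2.5) into (2.6). ∎

## 3. Concavity of the energy on finite covers

Let $F$ be a flag manifold. A maximal compact subgroup $K$ of its group acts transitively on it. Every $a\in H^2(F,\mathbb R)$ has a unique closed $K$–invariant $(1,1)$–representative $\omega_a$: existence follows by averaging, and uniqueness from the $\partial\bar\partial$–lemma. The form $\omega_a$ is linear in $a$, and it is positive when $a$ is Kähler.

Let $q:Y\to F$ be finite and surjective, and put $\theta_a=q^*\omega_a$. If $a$ is Kähler, then $\theta_a\ge0$, and its class is Kähler because $q$ is finite. The form $\theta_a$ degenerates along the ramification divisor. We write $E_a$, $\mathrm{MA}_a$, $\mathcal E_a$, $\nabla_b$ for $E_{\theta_a}$, $\mathrm{MA}_{\theta_a}$, $\mathcal E_{\theta_a}$, $\nabla_{\theta_b}$.

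Invariant forms of top degree on $F$ are proportional. Hence the probability measure
$$\nu:=\mathrm{MA}_a(0)\quad\text{does not depend on the Kähler class }a.\tag{3.1}$$
This is the way homogeneity enters the argument.

For later use we work in a relative setting. Let $F\to F'$ be an equivariant projection of flag manifolds. Let $Y'\to F'$ be finite and surjective with $Y'$ smooth, and suppose $Y=Y'\times_{F'}F$, with projection $\pi:Y\to Y'$. We allow $F'=F$ and $Y'=Y$. Objects on $Y'$ carry a prime. Since integration along the fibers commutes with base change, $\pi_*\nu=\nu'$.

**Proposition 3.1.** *Let $a$ be a Kähler class on $F$ and $b$ a Kähler class on $F'$. For $\varphi\in\mathcal H(\theta_a)$ and $\psi\in\mathcal H(\theta'_b)$ we have*
$$E_{a+b}(\varphi+\pi^*\psi)\ \ge\ E_a(\varphi)+E'_b(\psi).$$

*Proof.* Fix $\sigma\in\mathcal H(\theta_a)$ and $\sigma'\in\mathcal H(\theta'_b)$. As $\theta_a$ and $\theta'_b$ are semipositive, we have $\varepsilon\sigma\in\mathcal H(\theta_a)$ and $\varepsilon\sigma'\in\mathcal H(\theta'_b)$ for $0<\varepsilon\le1$.

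Let $\varphi_t$ be the geodesic from $\varepsilon\sigma$ to $\varphi$, and $\psi_t$ the geodesic from $\varepsilon\sigma'$ to $\psi$. Then $\varphi_t+\pi^*\psi_t$ is a $C^1$ subgeodesic for $\theta_{a+b}$. So the function
$$f(t)=E_{a+b}(\varphi_t+\pi^*\psi_t)-E_a(\varphi_t)-E'_b(\psi_t)$$
is convex, and $f(1)\ge f(0)+f'(0^+)$.

Put $\nu_\varepsilon=\mathrm{MA}_{a+b}(\varepsilon\sigma+\varepsilon\pi^*\sigma')$. By (2.3),
$$f'(0^+)=\int_Y\dot\varphi_0\,\big(\nu_\varepsilon-\mathrm{MA}_a(\varepsilon\sigma)\big)+\int_{Y'}\dot\psi_0\,\big(\pi_*\nu_\varepsilon-\mathrm{MA}'_b(\varepsilon\sigma')\big).$$
By (3.1) and $\pi_*\nu=\nu'$, both differences of measures have total variation $O(\varepsilon)$. By (2.2), $\dot\varphi_0$ and $\dot\psi_0$ are bounded independently of $\varepsilon$. Thus $f'(0^+)=O(\varepsilon)$, and clearly $f(0)=O(\varepsilon)$. Since $f(1)$ does not depend on $\varepsilon$, we get $f(1)\ge0$. ∎

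**Corollary 3.2.** *For each $\mu\in\mathcal V(Y)$, the function $a\mapsto\mathcal E_a(\mu)$ is concave on the Kähler cone of $F$. Moreover, for $a$ and $b$ as in Proposition 3.1,*
$$\nabla_b\,\mathcal E_a(\mu)\ \ge\ \mathcal E'_b(\pi_*\mu).$$

*Proof.* Subtract $\int_Y(\varphi+\pi^*\psi)\,\mu$ from both sides of Proposition 3.1, and choose $\varphi$ and $\psi$ to be the maximizers for $\mu$ and $\pi_*\mu$. This gives
$$\mathcal E_{a+b}(\mu)\ge\mathcal E_a(\mu)+\mathcal E'_b(\pi_*\mu).$$
With $F'=F$, it says that $a\mapsto\mathcal E_a(\mu)$ is superadditive. Being homogeneous of degree one, it is concave. For the second claim, replace $b$ by $sb$, divide by $s$, and let $s\to0^+$. ∎

Now assume $c_1(Y)=q^*\gamma$. By the $\partial\bar\partial$–lemma there is a unique $\mu_0\in\mathcal V(Y)$ with $\mathrm{Ric}(\mu_0)=\theta_\gamma$. Using this one $\mu_0$ for all classes, (2.4) becomes
$$M_a(\mu)=\mathrm{Ent}(\mu|\mu_0)-\nabla_\gamma\,\mathcal E_a(\mu).\tag{3.2}$$
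Note that $M_{sa}=M_a$ for $s>0$.

*Proof of Theorem 1.1.* Fix $\mu$ and put $e(u)=\mathcal E_{\gamma+u\eta}(\mu)$. This function is smooth near $[s,t]$, and it is concave by Corollary 3.2. Euler's identity gives $\nabla_{\gamma+u\eta}\,\mathcal E_{\gamma+u\eta}(\mu)=e(u)$, hence
$$\nabla_\gamma\,\mathcal E_{\gamma+u\eta}(\mu)=e(u)-u\,e'(u).$$
The entropy term of (3.2) does not depend on $u$. Therefore, for $u\in[s,t]$,
$$\frac d{du}M_{\gamma+u\eta}(\mu)=u\,e''(u)\le0.\qquad∎$$

*Proof of Corollary 1.2.* If (2.5) holds for $M_{\gamma+t\eta}$, it holds for $M_{\gamma+s\eta}$ by Theorem 1.1. The first claim thus follows from Proposition 2.1. If $Y$ is Fano, then $\gamma$ is Kähler, since $q$ is finite and surjective. The second claim follows by taking $s=0$, $t=1$ and $\eta=a-\gamma$, where $a$ is any Kähler class on $F$. ∎

## 4. K–energy of flag bundles

We keep the relative setting $\pi:Y=Y'\times_{F'}F\to Y'$ and put $\kappa=c_1(F/F')$.

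Each fiber of $F\to F'$ carries a unique volume form of mass one that is invariant under its stabilizer in $K$. Together these define an invariant Hermitian metric on $-K_{F/F'}$. Its curvature is invariant, so it equals $\omega_\kappa$. Let $\nu_x$ be the induced volume form on the fiber $Y_x=\pi^{-1}(x)$.

For a measure $\mu'$ on $Y'$, let $\nu_x\otimes\mu'$ denote the measure on $Y$ with marginal $\mu'$ and conditional measures $\nu_x$. Then $\nu=\nu_x\otimes\nu'$.

We use Berndtsson's theorem [Bern09], [Bern15, Theorem 1.1] in the following form.

> Let $Z$ be a Fano manifold, and let $e^{-\Phi_w}$ be a continuous family of volume forms on $Z$, with $w$ in an open subset of $\mathbb C^k$. If the associated metric on the pull–back of $-K_Z$ has semipositive curvature in all variables, then $w\mapsto-\log\int_Ze^{-\Phi_w}$ is psh.

For a continuous function $\varphi$ on $Y$ put
$$\chi_\varphi(x)=-\log\int_{Y_x}e^{-\varphi}\,\nu_x .$$
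Let $b\in H^2(F',\mathbb R)$. The bundle $\pi$ is locally holomorphically trivial, and $\theta'_b$ has local potentials. So Berndtsson's theorem shows that $\chi_\varphi$ is $\theta'_b$–psh whenever $\varphi$ is $\theta_{\kappa+b}$–psh. Adding one complex parameter, it also shows that $\varphi\mapsto\chi_\varphi$ takes subgeodesics to subgeodesics.

Taking $Y=F$ and $\varphi=0$, we see that $\omega_b\ge0$ whenever $\kappa+b$ is Kähler. Since the latter condition is open in $b$, the class $b$ is then Kähler on $F'$.

**Proposition 4.1.** *If $\kappa+b$ is Kähler and $\varphi\in\mathcal H(\theta_{\kappa+b})$, then $E_{\kappa+b}(\varphi)\le E'_b(\chi_\varphi)$.*

*Proof.* Fix $\sigma\in\mathcal H(\theta_{\kappa+b})$. Let $\varphi_t$ be the geodesic from $\varepsilon\sigma$ to $\varphi$, and put $\chi_t=\chi_{\varphi_t}$. Then $\chi_t$ is a $C^1$ subgeodesic, so
$$f(t)=E'_b(\chi_t)-E_{\kappa+b}(\varphi_t)$$
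is convex. We have $\dot\chi_0(x)=\int_{Y_x}\dot\varphi_0\,e^{\chi_0-\varphi_0}\nu_x$. Hence (2.3) gives
$$f'(0^+)=\int_Y\dot\varphi_0\,\Big(e^{\chi_0-\varphi_0}\,\nu_x\otimes\mathrm{MA}'_b(\chi_0)-\mathrm{MA}_{\kappa+b}(\varphi_0)\Big).$$
Both $\varphi_0$ and $\chi_0$ are $O(\varepsilon)$ in $C^2$. So both measures differ from $\nu=\nu_x\otimes\nu'$ by $O(\varepsilon)$ in total variation. By (2.2), $f'(0^+)=O(\varepsilon)$. Also $f(0)=O(\varepsilon)$, and letting $\varepsilon\to0$ gives $f(1)\ge0$. ∎

For $\mu\in\mathcal V(Y)$ write $\mu'=\pi_*\mu$, let $\mu_x$ be the conditional measures, and put
$$\mathrm{Ent}_\pi(\mu)=\int_{Y'}\mathrm{Ent}(\mu_x|\nu_x)\,\mu'.$$

**Corollary 4.2.** *If $\kappa+b$ is Kähler, then $\mathcal E_{\kappa+b}(\mu)\le\mathrm{Ent}_\pi(\mu)+\mathcal E'_b(\mu')$.*

*Proof.* Let $\varphi$ be the maximizer for $\mu$. Jensen's inequality on each fiber gives
$$-\int_{Y_x}\varphi\,\mu_x\le\mathrm{Ent}(\mu_x|\nu_x)-\chi_\varphi(x).$$
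Integrating against $\mu'$ and adding Proposition 4.1, we obtain
$$\mathcal E_{\kappa+b}(\mu)\le\mathrm{Ent}_\pi(\mu)+E'_b(\chi_\varphi)-\int_{Y'}\chi_\varphi\,\mu'\le\mathrm{Ent}_\pi(\mu)+\mathcal E'_b(\mu').\qquad∎$$

Assume now that $c_1(Y')$ is the pull–back of $\gamma'\in H^2(F',\mathbb R)$. Then $c_1(Y)$ is the pull–back of $\gamma=\kappa+\gamma'$. We normalize the K–energies of $Y$ and $Y'$ by (3.2). The form $\nu_x\otimes\mu'_0$ has Ricci form $\theta_\kappa+\theta_{\gamma'}$, so it equals $\mu_0$. Consequently
$$\mathrm{Ent}(\mu|\mu_0)=\mathrm{Ent}_\pi(\mu)+\mathrm{Ent}(\mu'|\mu'_0).\tag{4.1}$$

**Proposition 4.3.**

1. *If $c$ is Kähler on $F'$ and $\gamma+c$ is Kähler on $F$, then $M_{\gamma+c}(\mu)\ge M'_c(\mu')$.*
2. *If $\gamma$ is Kähler, then so is $\gamma'$, and $M_\gamma(\mu)\ge M'_{\gamma'}(\mu')$.*

*Proof.* (1) The class $\gamma'+c$ is Kähler, because $\kappa+(\gamma'+c)$ is. We have
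$$\begin{aligned}
\nabla_\gamma\,\mathcal E_{\gamma+c}(\mu)&=\mathcal E_{\gamma+c}(\mu)-\nabla_c\,\mathcal E_{\gamma+c}(\mu)&&\text{(Euler's identity)}\\
&\le\mathcal E_{\gamma+c}(\mu)-\mathcal E'_c(\mu')&&\text{(Corollary 3.2)}\\
&\le\mathrm{Ent}_\pi(\mu)+\mathcal E'_{\gamma'+c}(\mu')-\mathcal E'_c(\mu')&&\text{(Corollary 4.2)}\\
&\le\mathrm{Ent}_\pi(\mu)+\nabla_{\gamma'}\,\mathcal E'_c(\mu')&&\text{(concavity on }Y'\text{)}.
\end{aligned}$$
Subtracting this from (4.1) proves the claim.

(2) The class $\gamma'$ is Kähler, because $\kappa+\gamma'$ is. Euler's identity gives $\nabla_\gamma\mathcal E_\gamma=\mathcal E_\gamma$ and $\nabla_{\gamma'}\mathcal E'_{\gamma'}=\mathcal E'_{\gamma'}$. The claim then follows from Corollary 4.2 and (4.1). ∎

## 5. Proofs of Theorems 1.4 and 1.7

**Lemma 5.1.** *The bundle $E$ of Theorem 1.4 is slope–stable with respect to $H$.*

*Proof.* Give the tautological bundle $U$ the metric induced from $\mathbb C^N$. Identify tangent vectors of the Grassmannian with maps $v,w:U\to U^\perp$. The curvature of $U$ is then $\Theta(v,\bar w)=-w^*v$, up to a positive factor. Hence $U$ is Hermitian–Einstein, and its curvature operators span $\mathrm{End}(U)$ at every point.

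Let $n=\dim X$, and let $\theta\in H$ be the pull–back of the invariant Kähler form. Let $\mathcal S\subset E$ be saturated of rank strictly between $0$ and $r$. Let $X^\circ$ be the open set where $\mathcal S$ is a subbundle, and let $\beta\ge0$ be the $(1,1)$–form on $X^\circ$ given by the squared second fundamental form of $\mathcal S$.

The degree of $\mathcal S$ with respect to any Kähler form is computed by its Chern–Weil integral over $X^\circ$ [Kob87, Chapter V, §8]. We apply this to $\theta+\varepsilon\omega$, with $\omega$ Kähler, and let $\varepsilon\to0$. Using the Hermitian–Einstein equation of $U$, we get
$$\frac{\deg\mathcal S}{\mathrm{rk}\,\mathcal S}=\frac{\deg E}{r}-\frac1{\mathrm{rk}\,\mathcal S}\int_{X^\circ}\beta\wedge\theta^{n-1}.$$

Suppose the integral vanishes. Then $\beta=0$ on the non–empty open subset of $X^\circ$ where $p$ is étale, so $\mathcal S$ is parallel there. Its fibers are therefore invariant under all curvature operators, hence under all endomorphisms of the fiber of $E$. This is impossible, so $\mathcal S$ has strictly smaller slope than $E$. ∎

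*Proof of Theorem 1.4.* The manifold $Y=\mathbb P(E)$ is finite over the flag manifold $F=\mathbb P(U)$. We use the names $h$ and $H$ also for the corresponding classes on $F$. They generate its nef cone, so a combination of $h$ and $H$ is Kähler, on $F$ or on $Y$, exactly when both coefficients are positive.

Since $c_1(Y/X)=rh-H$, the class $c_1(Y)$ is the pull–back of
$$\gamma=rh+(\lambda-1)H.$$
For $b$ as in the statement,
$$r(h+bH)=\gamma+sH,\qquad s=rb-\lambda+1\ge0.$$

The class $H$ on $X$ contains a Kähler–Einstein metric, by rescaling if $\lambda\ne0$ and by Yau's theorem if $\lambda=0$. By Lemma 5.1 and Theorem 1.3, there is $t\geq s$ such that $\gamma+tH$ contains a cscK metric. Corollary 1.2, with $\eta=H$, then gives one in $h+bH$.

If $\lambda\le1$, this covers all $b>0$, which proves (1). If $\lambda>1$, then $c_1(Y)$ is Kähler and corresponds to $b=(\lambda-1)/r$. A cscK metric in $c_1(Y)$ is Einstein, which proves (2). ∎

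*Proof of Theorem 1.7.* If $a$ pulls back to $c_1(Y)$, the result is Proposition 4.3(2) with $F'=B$. So assume $\lambda\le1$.

The flag manifolds $F_I$ of our group are indexed by subsets $I$ of the Dynkin diagram. The nef cone of $F_I$ is freely generated by the fundamental weights indexed by $I$. Its faces are the pull–backs of the nef cones of the $F_S$ with $S\subset I$. We have $B=F_{\{j\}}$ and $F=F_I$ with $j\in I$.

We argue by induction on $|I|$. The case $I=\{j\}$ holds because $M_a$ is unchanged by rescaling $a$. Suppose $|I|>1$.

The class $c_1(Y)$ is the pull–back of $\gamma=\lambda\,c_1(\mathcal O_B(1))+c_1(F/B)$. Let $\gamma_i$, $i\in I$, be its coordinates. For $i\ne j$ we have $\gamma_i>0$, because the fibers of $F\to B$ are Fano. For the remaining coordinate,
$$\gamma_j=\lambda+\sum_\alpha\langle\alpha,\alpha_j^\vee\rangle,$$
where $\alpha$ runs over the positive roots that do not involve the simple root $\alpha_j$ and do involve some $\alpha_i$ with $i\in I\setminus\{j\}$.

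Every term of this sum is a non–positive integer. At least one is negative: take $i\in I\setminus\{j\}$, and let $\alpha$ be the sum of the simple roots on the path from $i$ to $j$, with $j$ omitted. Hence $\gamma_j\le\lambda-1\le0$.

Rescale $a$ so that $\min_{i\in I\setminus\{j\}}a_i/\gamma_i=1$; this does not change $M_a$. Then $c=a-\gamma$ has non–negative coordinates, with $c_j>0$ and $c_i=0$ for some $i\ne j$. So $c$ is a Kähler class on $F'=F_S$ for some $S$ with $j\in S\subsetneq I$.

Put $Y'=X\times_BF'$, and let $\mu'$ be the push–forward of $\mu$ to $Y'$. Proposition 4.3(1) and the inductive hypothesis give
$$M_a(\mu)\ \ge\ M'_c(\mu')\ \ge\ M^X_H(\pi_*\mu).\qquad∎$$
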